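\documentclass{amsart}
\usepackage{amssymb,esint}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\pg}{\mathfrak{p}_{\gamma}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\cca}{\mathcal{C}}
\newcommand{\pca}{\mathcal{P}}
\newcommand{\aca}{\mathcal{A}}
\newcommand{\sca}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\gb}{\bar{g}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{sc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\Ricg}{\Ric^{\gamma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
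\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Minimal metrics without left invariance]{Minimal compatible metrics on nilpotent Lie groups without left invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma$ be an invariant geometric structure on a nilpotent Lie group $N$. Lauret proved that, among left invariant compatible metrics, the minimizers of the normalized norm of the invariant Ricci tensor coincide with the invariant Ricci solitons, and that they are unique up to isometry and scaling. We extend this theorem to metrics which are only invariant under a cocompact subgroup $\Gamma$, for instance a lattice. With no structure, the only hypothesis is $\Ric\cdot\diam(\Gamma\backslash N)^2\geq-\ep(n)$. For (almost) complex and hypercomplex structures, among others, it is a smallness condition involving no derivatives of the metric. In both cases left invariance becomes a conclusion. We show that some smallness is necessary, and that for symplectic structures the extension fails under the same condition.
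\end{abstract}

\maketitle

\section{Introduction}

The distinguished metrics known on nilpotent Lie groups have been singled out by comparing homogeneous metrics with one another. A compact nilmanifold carries many other metrics. The purpose of this paper is to find out whether the distinguished ones keep their position when these are allowed to compete.

\subsection{Geometric structures and periodic metrics}
Let $N$ be a simply connected non-abelian nilpotent Lie group of dimension $n$, with Lie algebra $(\ngo,\mu)$. Let $\gamma$ be an invariant geometric structure in the sense of \cite{L}, integrable or not. Thus the stabilizer $G_\gamma\subset\mathrm{GL}(\ngo)$ is reductive, and the compatible inner products form an orbit
$$
\cca=G_\gamma.\la\cdot,\cdot\ra=\{\la e^A\cdot,\cdot\ra:A\in\pg\},
$$
where $\pg$ consists of the symmetric maps in the Lie algebra of $G_\gamma$. This orbit is totally geodesic in the symmetric space $\pca$ of all inner products, whose distance we denote by $d$. As in \cite{L}, either $I\in\pg$ or $\pg$ is traceless. The absence of structure, $\cca=\pca$, is written $\gamma=0$.

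By left translation, a Riemannian metric on $N$ is a map $x\mapsto g_x\in\pca$. We call it {\it compatible} if a constant multiple of it takes values in $\cca$. Its {\it invariant Ricci operator} $\Ricg_g$ is, at each $x$, the orthogonal projection of $\Ric_g$ onto the space $\pg$ of $g_x$. We call $g$ {\it periodic} if it is invariant under left translation by a closed subgroup $\Gamma$ such that $M=\Gamma\backslash N$ is compact. If $\Gamma$ is a lattice, these are all the metrics on the nilmanifold $M$; if $\Gamma=N$, they are the left invariant ones. Denoting by $\fint$ the mean value with respect to $dv_g$ (see Section \ref{app}), we put
$$
F(g)=\frac{\fint|\Ricg_g|^2}{\left(\fint\scal_g\right)^2},
$$
and $F(g)=\infty$ if the denominator vanishes. Finally, $g$ is an {\it invariant Ricci soliton} if
\begin{equation}\label{sol}
g(\Ricg_g\cdot,\cdot)+\lambda g+\tfrac12\mathcal{L}_Xg=0
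\end{equation}
for some $\lambda\in\RR$ and some vector field $X$ on $N$ whose flow maps multiples of compatible inner products to multiples of compatible inner products. The field $X$ need not be periodic, and for $\gamma=0$ it is arbitrary.

Lauret \cite[Theorems 1.1 and 1.2]{L} (see also \cite{L2}) proved that a left invariant compatible metric minimizes $F$ {\it among left invariant compatible metrics} if and only if it is an invariant Ricci soliton, if and only if $\Ricg\in\RR I+\Der(\ngo)$. He also proved that such a metric is unique up to isometry and scaling. Since then, existence has been studied in low dimensions \cite{FC}, and for $\gamma=0$ the minimizing property has been extended to large classes of solvable groups \cite{LW,LW2} (see also \cite{BL}). On compact nilmanifolds, Jablonski \cite[Section 6]{J} considers the locally left invariant metrics. All these results concern homogeneous metrics, which leaves the following question.
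\begin{itemize}
\item[] Do the minimality and the uniqueness of these metrics persist if left invariance is not assumed?
\end{itemize}

The answer depends on the structure. We say that $\gamma$ is {\it coercive} if
\begin{equation}\label{coer}
|A|^2-2|A\xi|^2+(\tr A)^2>0\qquad\mbox{for all }0\ne A\in\pg,\ |\xi|=1.
\end{equation}

\begin{definition}\label{class}
Let $\cca_\ep=\cca_\ep(N,\gamma)$ be the set of compatible metrics $g$ which are periodic under some $\Gamma$ and, after a rescaling, satisfy $\diam(\Gamma\backslash N)\leq1$ together with:
\begin{itemize}
\item[(a)] if $\gamma=0$, $\Ric_g\geq-\ep$;
\item[(b)] if $\gamma\ne0$, $d(g_x,g_e)\leq\ep$ for all $x$, and the left invariant metric defined by $g_e$ has scalar curvature $\geq-\ep$.
\end{itemize}
\end{definition}

Taking $\Gamma=N$ shows that $\cca_\ep$ contains all left invariant compatible metrics. Note that (a) imposes no upper curvature bound, and that (b) puts no bound on the curvature of $g$ at all. Our main result is the following.

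\begin{theorem}\label{main}
Assume that $\gamma=0$ or that $\gamma$ is coercive. There is $\ep>0$, depending only on $n$ and $G_\gamma$, such that for $g\in\cca_\ep$ the following are equivalent:
\begin{itemize}
\item[(i)] $g$ minimizes $F$ on $\cca_\ep$.
\item[(ii)] $g$ is an invariant Ricci soliton.
\item[(iii)] $g$ is left invariant (if $\gamma=0$, after pulling back by a diffeomorphism commuting with $\Gamma$) and $\Ricg_g=cI+D$ with $c\in\RR$, $D\in\Der(\ngo)$.
\end{itemize}
Up to isometry and scaling, $\cca_\ep$ contains at most one such metric.
\end{theorem}

\subsection{Comparison with a left invariant metric}
The minimizing property comes from an inequality which holds whether or not a soliton exists. Let $\pa$ be the flat connection for which left invariant tensors are parallel.

\begin{theorem}\label{ineq}
Let $\gamma$ and $\ep$ be as in Theorem \ref{main} and let $g\in\cca_\ep$. After pulling $g$ back by a diffeomorphism commuting with $\Gamma$ if $\gamma=0$, there is a left invariant compatible metric $\gb$ such that
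$$
\fint|\Ricg_g|^2\ \geq\ F(\gb)\Big(\fint\scal_g\Big)^2+c_0\fint|\pa^2g|^2,
$$
where $c_0>0$ depends only on $n$ and $G_\gamma$. The last term vanishes only if $g=\gb$.
\end{theorem}

The metric $\gb$ is the center of mass of the values of $g$. Curvature means of $g$ agree with those of $\gb$ to first order, and the second order errors are absorbed by an elliptic term because $M$ is small compared with the curvature scale of $\gb$. This mechanism is familiar from the Ricci flow on collapsed manifolds (see \cite{G,Lo}). The main difficulties here are that under (a) the metric is not uniformly close to $\gb$, and that the field $X$ in (\ref{sol}) does not descend to $M$.

\subsection{Almost nonnegative Ricci curvature}
For $\gamma=0$ the metrics in (iii) are the nilsolitons. Let $F_N$ be the infimum of $|\Ric|^2/\scal^2$ over the left invariant metrics on $N$. It equals $|\beta|^2$, where $\beta$ labels the stratum of $\mu$ (see \cite[Section 3.1]{LW}), and it is $3$ for the $3$-dimensional Heisenberg group $H_3$.

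\begin{corollary}
There is $\ep(n)>0$ such that any Riemannian metric on a compact nilmanifold $\Gamma\backslash N$ with $\Ric\cdot\diam^2\geq-\ep(n)$ satisfies the sharp inequality
$$
\fint|\Ric|^2\geq F_N\Big(\fint\scal\Big)^2.
$$
Equality holds if and only if the universal cover is a Ricci soliton, if and only if it is isometric to a nilsoliton on $N$.
\end{corollary}

The closest results we know are the following. Almost flat Einstein manifolds are flat, and there is a version of this under a lower Ricci bound \cite{SX}. The almost flat theorem itself has such a version \cite{HKRX}. In dimension $4$, nilsolitons are critical points of quadratic curvature functionals \cite{BCGV}.

\subsection{Complex and hypercomplex structures}
Suppose that $G_\gamma$ commutes with an orthogonal complex structure $J$ on $\ngo$. Then $|A|^2\geq|A\xi|^2+|AJ\xi|^2=2|A\xi|^2$ for $A\in\pg$. Equality forces $A$ to be a multiple of the projection onto the span of $\xi$ and $J\xi$, so that $\tr A\ne0$ if $A\neq 0$. Hence $\gamma$ is coercive. The theorems therefore apply to complex, hypercomplex and complex symplectic structures, and to their `almost' versions.

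\subsection{Symplectic structures and the role of the hypotheses}
One would like Theorem \ref{main} to hold for all periodic metrics and all structures. Both extensions are false. For a symplectic structure the left hand side of (\ref{coer}) is nonnegative but can vanish, and this borderline case already behaves differently.

\begin{theorem}\label{sharp}
In each of the following cases there is a compatible metric, periodic under a lattice, at which $F$ is smaller than at the left invariant minimizer.
\begin{itemize}
\item[(i)] $N=H_3$ and $\gamma=0$. The metric can be taken $C^\infty$-close to a nilsoliton.
\item[(ii)] $N=H_3\times\RR$ with an invariant complex structure.
\item[(iii)] $N=H_3\times\RR^3$ with an invariant symplectic structure. The metric can be taken in $\cca_\ep$, for any $\ep>0$.
\end{itemize}
\end{theorem}

In Sections \ref{per}--\ref{solitons} we prove Theorems \ref{main} and \ref{ineq} from a list of analytic conditions. These are verified in Section \ref{coercive} for coercive structures and in Section \ref{ricci} for $\gamma=0$. Theorem \ref{sharp} is proved in Section \ref{examples}.

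\section{Periodic compatible metrics}\label{per}

Throughout, $C$ denotes constants depending only on $n$ and $G_\gamma$. Norms are taken with respect to $g$, we write $\|f\|_p^p=\fint|f|^p$, and $q=2n/(n-2)$. When $g$ is rescaled we rescale $\cca$ too, so that $g$ takes values in $\cca$. We put $T=\pa g$; this is the differential of the map $g:N\to\cca$.

\begin{definition}
A periodic compatible metric is {\it $\delta$-admissible} if there is $\gb\in\cca$ such that, with $\rho(x)=d(g_x,\gb)$ and $m=|\mu|_{\gb}$:
\begin{itemize}
\item[(A1)] $m\leq\delta$ and $\fint e^{\rho/\delta}\leq C$.
\item[(A2)] $\|f-\fint f\|_q\leq C\|df\|_2$ for all $\Gamma$-invariant $f$.
\item[(A3)] $\|T\|_{2p}^2\leq\delta(\|\pa T\|_p+\|T\|_2)$ for $p=2,3$.
\item[(A4)] $\|df\|_3\leq C\|df\|_2$ if $f$ is harmonic on $N$ and $df$ is $\Gamma$-invariant.
\item[(A5)] Either $\gamma$ is coercive and $\rho\leq\delta$, or $\gamma=0$ and all left invariant $1$-forms are coclosed with respect to $g$.
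\end{itemize}
\end{definition}

The following will be proved in Sections \ref{coercive} and \ref{ricci}.

\begin{proposition}\label{adm}
Let $\gamma$ be zero or coercive. For each $\delta>0$ there is $\ep=\ep(\delta,n,G_\gamma)>0$ such that every $g\in\cca_\ep$, scaled as in Definition \ref{class}, is $\delta$-admissible (if $\gamma=0$, after pulling back by a diffeomorphism commuting with $\Gamma$).
\end{proposition}

Until the end of Section \ref{solitons}, $g$ is $\delta$-admissible and $\delta$ is small. The center of mass of $g$ is the point of the Hadamard manifold $\cca$ minimizing $\fint d(g,\cdot)^2$. It lies within $2\|\rho\|_2\leq C\delta$ of $\gb$. After replacing $\delta$ by $C\delta$ we may assume that it is $\gb$. Then
$$
g=\gb(e^h\cdot,\cdot),\qquad h:N\to\pg,\qquad |h|=\rho,\qquad\fint h=0.
$$
The inverse of the exponential map of $\cca$ is $1$-Lipschitz, so (A2) gives
\begin{equation}\label{rho}
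\|\rho\|_q\leq C\|T\|_2.
\end{equation}
Also $|\mu|\leq me^{C\rho}$. By (A1), each of the finitely many weights $e^{C\rho}$ used below has $L^{2n}$ norm at most $C$. Note that $\frac1n+\frac1q=\frac12$.

We write $*$ for any multilinear operation depending $G_\gamma$-equivariantly on $g_x$. A {\it monomial} is an expression
\begin{equation}\label{mon}
\Phi=\underbrace{\mu*\dots*\mu}_{k}*\,\pa^{j_1}T*\dots*\pa^{j_l}T,\qquad\mbox{of {\it weight} }k+\textstyle\sum(j_i+1).
\end{equation}
We have $\pa\mu=0$ and $[\pa_a,\pa_b]=\mu*\pa$, and differentiating a coefficient produces a factor $T$. Integration by parts reads $\fint\sum\pa_aV^a=\fint T*V$ for $\Gamma$-invariant fields $V$. Put
$$
b_j=\|\pa^jg\|_2,\quad z=\|\pa T\|_3,\quad E_2=(|T|+|\mu|)|T|,\quad E_3=(|T|+|\mu|)(|\pa T|+E_2).
$$

\begin{lemma}\label{interp}
We have $b_1\leq Cb_2$, $b_2\leq Cb_3$ and
$$
\|T\|_4^2\leq C\delta b_2,\qquad\|T\|_6^2\leq C\delta z,\qquad z^3\leq C\delta b_3^2,\qquad\|E_j\|_2\leq C\delta b_j\quad(j=2,3).
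$$
\end{lemma}

\begin{proof}
The Hessian of $\frac12d(\cdot,\gb)^2$ is at least the metric of $\pca$. Hence, in a $g_x$-orthonormal basis,
$$
\textstyle\sum\pa_a\pa_a(\frac12\rho^2)\geq|T|^2-C\rho(|\pa T|+|T|^2).
$$
By integration by parts the mean of the left side is at most $C\fint\rho|T|^2$. So (\ref{rho}) and (A3) give $b_1^2\leq Cb_1(b_2+\delta b_1)$, that is, $b_1\leq Cb_2$. Since $b_2\leq z$, the bounds on $\|T\|_4$ and $\|T\|_6$ follow from (A3). Integration by parts also gives
\begin{gather*}
b_2^2\leq Cb_1b_3+C\|T\|_4^2b_2,\\
z^3\leq C\fint|T||\pa T|\big(|\pa^2T|+|T||\pa T|\big)\leq C(\delta z^3)^{1/2}b_3+C\delta z^3.
\end{gather*}
Thus $b_2\leq Cb_3$ and $z^3\leq C\delta b_3^2$. In particular $|T||\pa T|$ and $|T|^3$ have $L^2$ norm at most $C\delta b_3$.

Any tensor $S$ satisfies $|d|S||\leq|\pa S|+C|T||S|$, so (A2) yields $\|T\|_q\leq Cb_2$ and $\|\pa T\|_q\leq Cb_3$. The terms of $E_j$ containing $\mu$ are now bounded by means of $\||\mu|^kS\|_2\leq Cm^k\|S\|_q$.
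\end{proof}

\begin{lemma}\label{mean}
Let $\Phi$ be a scalar monomial {\rm(\ref{mon})} of weight $2w$, $w\in\{1,2,3\}$, and let $\Phi(\gb)$ be its value for the left invariant metric $\gb$. Then
$$
\Big|\fint\Phi-\Phi(\gb)\Big|\leq Cb_w^2.
$$
If $k\geq1$ or $l\geq3$, the bound improves to $C\delta b_w^2$.
\end{lemma}

\begin{proof}
If $l=0$, then $\Phi$ is a function of $h$ whose second derivatives are bounded by $Cm^ke^{C\rho}$. Since $\fint h=0$, Taylor's formula and (\ref{rho}) bound the difference by $Cm^k\fint e^{C\rho}\rho^2\leq Cm^kb_1^2$.

If $l=1$ and $j_1=0$, write $\Phi\,dv_g=\sum\Phi^a(h)(\pa_ah)\,dv_{\gb}$. The function $\sum\Phi^a(0)(\pa_ah)$ has integral zero over $M$ with respect to $dv_{\gb}$. Therefore
$$
\Big|\fint\Phi\Big|\leq Cm^k\fint e^{C\rho}\rho|T|\leq Cm^kb_1^2.
$$

Integration by parts preserves $k$ and the weight, and does not decrease $l$. It reduces the remaining cases to monomials with $l\geq2$ and all $j_i\leq w-1$. Such a monomial is either $\pa^wg*\pa^wg$ or is bounded by
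$$
C(|\pa T|+E_2)E_2\quad(w=2),\qquad C(|\pa^2T|+E_3)E_3+C|\pa T|^3\quad(w=3).
$$
Lemma \ref{interp} completes the proof.
\end{proof}

\section{Minimal metrics}\label{minimal}

For a symmetric $2$-tensor $Z$ we put, in a $g_x$-orthonormal basis, $(\pa\cdot Z)_j=\sum\pa_aZ_{aj}$ and
\begin{gather*}
(LZ)_{ij}=\tfrac12\sum_a\big(\pa_i\pa_aZ_{aj}+\pa_j\pa_aZ_{ai}-\pa_a\pa_aZ_{ij}-\pa_{(i}\pa_{j)}Z_{aa}\big),\\
Q(Z)=\fint\big(|\pa Z|^2-2|\pa\cdot Z|^2+|\pa\tr Z|^2\big).
\end{gather*}
We identify symmetric tensors and symmetric maps by means of $g$. Commuting this identification with $\pa$ only produces terms with an extra factor $T$.

In a left invariant frame the Christoffel symbols are linear in $(T,\mu)$. Hence $\Ric_g(x)$ is the Ricci operator of the left invariant metric $g_x$ plus $Lg+T*T+\mu*T$. Write $P=\Ricg_g$, let $P_0(x)=\mu*\mu$ be the invariant Ricci operator of the left invariant metric $g_x$, and let $\pi$ be the projection onto $\pg$. Then
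\begin{equation}\label{PY}
P=P_0+Y,\qquad Y=\pi Lg+T*T+\mu*T.
\end{equation}

\begin{lemma}\label{ell}
We have $b_2\leq C\|Y\|_2$ and $b_3^2\leq CQ(Y)$.
\end{lemma}

\begin{proof}
Suppose first that $\gamma=0$. By the Koszul formula and the unimodularity of $N$, (A5) says that $\sum_a(\pa_ag_{aj}-\frac12\pa_jg_{aa})=0$. Differentiating this relation, we obtain
$$
\textstyle Y=-\frac12\sum\pa_a\pa_ag+O(E_2),\qquad\pa Y=-\frac12\sum\pa_a\pa_aT+O(E_3).
$$
For any $\Gamma$-invariant tensor $S$, two integrations by parts and two commutations give
$$
\|\pa^2S\|_2^2\leq\big\|{\textstyle\sum}\pa_a\pa_aS\big\|_2^2+C\fint(|T|+|\mu|)|\pa S||\pa^2S|.
$$
Taking $S=g$ and $S=T$ and using Lemma \ref{interp}, we get $b_2\leq C\|Y\|_2$ and $b_3\leq C\|\pa Y\|_2$. Formula (\ref{PY}) also yields the Bianchi identity in the form $\pa\cdot Y=\frac12\pa\tr Y+O(E_3)$. So $Q(Y)\geq\|\pa Y\|_2^2-C\delta b_3^2$, and the lemma follows in this case.

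Now let $\gamma$ be coercive. We claim that, with all norms and operators taken with respect to $\gb$, every $\Gamma$-invariant $Z:N\to\pg$ satisfies
\begin{align}
\|\pa Z\|_2^2&\leq CQ(Z)+Cm^2\|Z\|_2^2,\label{g1}\\
\|\pa^2Z\|_2&\leq C\big(\|\pi LZ\|_2+m\|\pa Z\|_2+m^2\|Z\|_2\big).\label{g2}
\end{align}
The symbol of $Q$ is the form (\ref{coer}). The symbol of $2\pi L$ at a unit $\xi$ is
$$
A\mapsto\pi\big(A+(\tr A)\,\xi\otimes\xi-\xi\otimes A\xi-A\xi\otimes\xi\big).
$$
Its inner product with $A+\frac12(\tr A)I\in\pg$ is again (\ref{coer}), so it is injective.

Both inequalities are scale invariant, so in proving them we may assume $m=1$. In exponential coordinates, on the ball of radius $r\leq 1$ about $e$, the left invariant fields differ from the coordinate fields by $O(r)$ and have bounded derivatives. Plancherel's theorem then gives the corresponding integral inequalities on $N$ for maps supported in this ball, provided $r=r(n,G_\gamma)$ is small. Apply them to $y\mapsto\chi(y)Z(xy)$, with $\chi$ a fixed cutoff, and average over $x\in M$. The mean for $\gb$ is invariant under right translations, so the claim follows after absorbing the terms containing derivatives of $\chi$.

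Since $|h|\leq\delta$, we have $\pa^jg=\pa^jh+O(\delta|\pa^jh|+E_j)$ for $j=2,3$, and the coefficients of $\pi L$ and $Q$ for $g$ are within $C\delta$ of those for $\gb$. Applying (\ref{g2}) to $h$ and to each $\pa_ah$, and using (\ref{rho}) and Lemma \ref{interp}, we get $b_2\leq C\|Y\|_2$ and $b_3\leq C\|\pa Y\|_2$. Finally, $Z=e^{h/2}Ye^{-h/2}$ takes values in the space $\pg$ of $\gb$, and $\pa Z=\pa Y+O(\delta|\pa Y|+E_3)$. Hence (\ref{g1}) gives $\|\pa Y\|_2^2\leq CQ(Y)+C\delta b_3^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
The inequality is scale invariant, so by Proposition \ref{adm} we may assume that $g$ is $\delta$-admissible. Each monomial of $|P|^2-|Y|^2$ contains $\mu$. Lemma \ref{mean} therefore gives
\begin{gather*}
\fint|P|^2=|\Ricg_{\gb}|^2+\|Y\|_2^2+O(\delta b_2^2),\\
\Big(\fint\scal_g\Big)^2=\scal_{\gb}^2+O(m^2b_1^2+b_1^4)=\scal_{\gb}^2+O(\delta b_2^2).
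\end{gather*}
By (\ref{hom}) we have $F(\gb)\leq C$. Hence
$$
\fint|P|^2-F(\gb)\Big(\fint\scal_g\Big)^2\geq\|Y\|_2^2-C\delta b_2^2\geq c_0b_2^2
$$
by Lemma \ref{ell}. If $b_2=0$, then $b_1=0$ and $g=\gb$.
\end{proof}

\begin{proof}[Proof of {\rm(i)}$\Leftrightarrow${\rm(iii)} and of uniqueness in Theorem \ref{main}]
If (i) holds, then $F(g)\leq F(\gb)$, so $g=\gb$ by Theorem \ref{ineq}. This metric minimizes $F$ among left invariant ones, and Lauret's theorem gives (iii). If (iii) holds, then Lauret's theorem and Theorem \ref{ineq} give $F(g)\leq F(\gb')\leq F(g')$ for every $g'\in\cca_\ep$. Uniqueness follows from the left invariant case.
\end{proof}

\section{Invariant Ricci solitons}\label{solitons}

If (iii) holds, the automorphisms $e^{-tD}$ form the flow of a field $X$ as in (\ref{sol}), with $\lambda=-c$. It remains to prove (ii)$\Rightarrow$(iii).

Assume (\ref{sol}) and put $\tau=\tr P$, which is either $\scal_g$ or $0$. The tensor $\mathcal{L}_Xg$ is $\Gamma$-invariant, hence bounded. Since $X|X|^2=(\mathcal{L}_Xg)(X,X)$, the speed of an integral curve grows at most exponentially, and $X$ is complete.

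A dot will denote the first variation in the direction
$$
\dot g=-2P=2\lambda g+\mathcal{L}_Xg.
$$
Let $\Phi$ be one of the functions $\scal_g$, $\tau$, $\tau^2$, $|P|^2$, and let $w$ be its weight. By naturality $\dot\Phi=-w\lambda\Phi+X\Phi$; in particular $X\Phi$ is $\Gamma$-invariant. By Lemma \ref{folner}, the variation of $\fint\Phi$ is
$$
\fint\dot\Phi+\Cov(\Phi,\dive X)=-w\lambda\fint\Phi.
$$
Consequently the functionals
$$
\sca=\fint\scal_g,\qquad\aca=\fint|P|^2+\tfrac12\Cov(\tau,\tau)
$$
satisfy
\begin{equation}\label{selfsim}
\dot\sca=-2\lambda\sca,\qquad\dot\aca=-4\lambda\aca.
\end{equation}
The second term of $\aca$ is chosen so that $Q$ appears in $\dot\aca$.

We first bound $\lambda$. The dichotomy in the next proof follows an idea of Farb and Weinberger \cite{FW}.

\begin{lemma}\label{lambda}
We have $|\lambda|\leq C\|P\|_3$.
\end{lemma}

\begin{proof}
Let $H$ be the group of isometries of $(N,g)$ whose differentials preserve $\RR_+\cca$. It is closed in the isometry group, contains $\Gamma$ and preserves $P$. We view its Lie algebra $\hg$ as an algebra of Killing fields. By (\ref{sol}),
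\begin{equation}\label{cocycle}
k_*X-X\in\hg\quad\mbox{for all }k\in H,\qquad\mbox{and so}\qquad[X,\hg]\subset\hg.
\end{equation}
Let $H_0$ be the identity component and $\Gamma_0=\Gamma\cap H_0$. The nilpotent group $\Gamma/\Gamma_0$ is discrete and finitely generated.

{\it Case 1: $\Gamma/\Gamma_0$ is infinite.} There is then a nonzero homomorphism $\chi:\Gamma H_0\to\RR$ vanishing on $H_0$. As $\Gamma H_0$ acts properly, averaging gives a smooth $f_0$ on $N$ with $f_0\circ k=f_0+\chi(k)$ for all $k\in\Gamma H_0$. The function $\Delta f_0$ is $\Gamma H_0$-invariant and has mean zero. So
$$
f=f_0+\int_0^\infty e^{t\Delta}\Delta f_0\,dt
$$
is harmonic, nonconstant, and has the same equivariance. It is annihilated by $\hg$, so $Xf$ is $\Gamma$-invariant by (\ref{cocycle}). Now
$$
X|df|^2=2\la df,d(Xf)\ra+2\la(P+\lambda I)\nabla f,\nabla f\ra,
$$
and the first term on the right has mean zero. Since $\dive X=-\tau-n\lambda$, Lemma \ref{folner} gives
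$$
2\fint\la(P+\lambda I)\nabla f,\nabla f\ra=\Cov(|df|^2,\tau).
$$
Thus $|\lambda|\|df\|_2^2\leq C\|P\|_3\|df\|_3^2$, and (A4) applies.

{\it Case 2: $\Gamma/\Gamma_0$ is finite.} Let $K$ be a maximal compact subgroup of $H_0$. The group $\Gamma_0$ acts freely, properly and cocompactly on the contractible manifolds $N$ and $H_0/K$. The two quotients are homotopy equivalent closed manifolds, so $\dim H_0/K=n$. Isotropy groups being compact, $H_0$ is transitive on $N$. In particular $|P|$ and $\scal_g$ are constant.

We may assume $|\lambda|>|P|$. Then $\mathcal{L}_Xg$ is uniformly definite, so the flow of $X$ contracts $N$ in one time direction and has a fixed point $x$. The eigenvalues of $\ad X$ on $\hg/\hg_x=T_xN$ are those of $-\nabla X$, and their real parts are nonzero and of one sign. The sum of the generalized eigenspaces of $\ad X$ in $\hg$ with real part of that sign is a nilpotent subalgebra which maps onto $T_xN$. So a connected nilpotent group of isometries is transitive. By \cite{W}, $g$ is isometric to a left invariant metric on a nilpotent group.

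Hence $|P|\leq C|\scal_g|$ by (\ref{hom}). Moreover $\scal_g\ne0$, since otherwise $(N,g)$ would be Euclidean, whereas its volume growth has degree greater than $n$. As $\scal_g$ is constant, the first variation formula for the total scalar curvature gives $\dot\sca=2|P|^2$. By (\ref{selfsim}), $|\lambda|=|P|^2/|\scal_g|\leq C|P|$.
\end{proof}

The next lemma does not use the soliton equation.

\begin{lemma}\label{variation}
For any $\delta$-admissible $g$ and any $\lambda\in\RR$, the variations in the direction $-2P$ satisfy
\begin{multline*}
(\dot\aca+4\lambda\aca)+2\lambda(\dot\sca+2\lambda\sca)\\
=-\big|(\Ricg_{\gb}+\lambda I).\mu\big|_{\gb}^2-2Q(Y)+O\big(\delta b_3^2+|\lambda|b_2^2+\lambda^2b_1^2\big).
\end{multline*}
\end{lemma}

\begin{proof}
Consider first the left invariant metric $\gb$, and put $\bar P=\Ricg_{\gb}$. Varying $\gb$ in the direction $-2\bar P$ is equivalent to varying $\mu$ in the direction $-\bar P.\mu$. By (\ref{hom}),
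$$
\dot\sca(\gb)=2\aca(\gb)=\tfrac12\la\bar P.\mu,\mu\ra,\qquad\dot\aca(\gb)=-|\bar P.\mu|^2,\qquad\sca(\gb)=-\tfrac14|\mu|^2.
$$
As $I.\mu=-\mu$, the left hand side for $\gb$ equals $-|(\bar P+\lambda I).\mu|^2$.

We now compare $g$ with $\gb$. If $\Phi$ is a sum of monomials of weight $w$, then $\Phi'=\dot\Phi-\tau\Phi$ is a sum of monomials of weight $w+2$, and the variation of $\fint\Phi$ is $\fint\Phi'+\fint\Phi\fint\tau$. With $\Psi=|P|^2+\frac12\tau^2$ this gives
\begin{gather*}
\dot\sca=\fint\scal_g'+\fint\scal_g\fint\tau,\\
\dot\aca=\fint\Psi'+\fint(\Psi-\tau')\fint\tau-\Big(\fint\tau\Big)^3.
\end{gather*}
By Lemma \ref{interp}, $b_1^4\leq Cb_2^2$ and $b_1^2b_2^2\leq Cz^3\leq C\delta b_3^2$. Lemma \ref{mean} therefore shows that $\sca$ differs from its value at $\gb$ by $O(b_1^2)$, that $\aca$ and $\dot\sca$ do so by $O(b_2^2)$, and that the last two terms of $\dot\aca$ do so by $O(\delta b_3^2)$.

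It remains to treat $\fint\Psi'$. Modulo monomials with $k\geq1$ or $l\geq3$, (\ref{PY}) gives
$$
\Psi'\equiv-4\big\la LY,\ Y+\tfrac12(\tr Y)I\big\ra;
$$
here $\pi$ may be omitted because $Y+\frac12(\tr Y)I\in\pg$. Modulo means of such monomials, integration by parts gives
\begin{align*}
2\fint\la LY,Y\ra&\equiv\fint\big(|\pa Y|^2-2|\pa\cdot Y|^2+\la\pa\tr Y,\pa\cdot Y\ra\big),\\
\fint\tr(LY)\tr Y&\equiv\fint\big(|\pa\tr Y|^2-\la\pa\tr Y,\pa\cdot Y\ra\big).
\end{align*}
The sum of the right hand sides is $Q(Y)$. By the second part of Lemma \ref{mean}, $\fint\Psi'=\Psi'(\gb)-2Q(Y)+O(\delta b_3^2)$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(iii)} in Theorem \ref{main}]
By Proposition \ref{adm} we may assume that $g$ is $\delta$-admissible. By (\ref{PY}) and Lemmas \ref{lambda} and \ref{interp},
$$
|\lambda|\leq C\big(\|\mu\|_6^2+\|T\|_6^2+z\big)\leq C(m^2+z).
$$
Since $b_2\leq z$ and $b_1^2\leq C\delta z$, it follows that
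$$
|\lambda|b_2^2+\lambda^2b_1^2\leq C(m^2b_3^2+z^3)\leq C\delta b_3^2.
$$
The left hand side in Lemma \ref{variation} vanishes by (\ref{selfsim}). With Lemma \ref{ell} we obtain
$$
\big|(\Ricg_{\gb}+\lambda I).\mu\big|^2_{\gb}+C^{-1}b_3^2\leq C\delta b_3^2.
$$
For small $\delta$ this forces $b_3=0$. Hence $g=\gb$ and $\Ricg_g+\lambda I\in\Der(\ngo)$.
\end{proof}

\section{Coercive structures}\label{coercive}

\begin{proof}[Proof of Proposition \ref{adm} for coercive $\gamma$]
Take $\gb=g_e$. Then $\rho\leq\ep$, and $m\leq2\sqrt\ep$ by (\ref{hom}). This gives (A1) and (A5).

In exponential coordinates centered at any point, $g$ is $C\sqrt\ep$-close in $C^0$ to the Euclidean metric on the ball of radius $100$. By Lemma \ref{cover}, (A2) follows from the Euclidean Sobolev inequality. Likewise (A4) follows from the interior $W^{1,3}$ estimate for equations in divergence form whose coefficients are uniformly close to the identity \cite{Me}.

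Finally, write $g=g_e(e^h\cdot,\cdot)$, so that $|h|\leq\ep$. Integrating by parts with respect to $g_e$ we get
$$
\fint|\pa h|^{2p}\leq C\ep\fint|\pa h|^{2p-2}|\pa^2h|,\qquad\mbox{whence}\qquad\|\pa h\|_{2p}^2\leq C\ep\|\pa^2h\|_p.
$$
Since $|T|\leq C|\pa h|$ and $|\pa^2h|\leq C(|\pa T|+|T|^2)$, (A3) follows.
\end{proof}

\section{Almost nonnegative Ricci curvature}\label{ricci}

In this section we prove Proposition \ref{adm} for $\gamma=0$. Thus $\diam M\leq1$ and $\Ric_g\geq-\ep$. On balls of bounded radius in $(N,g)$ we have volume doubling, the $L^1$ Poincar\'e inequality, the Sobolev--Poincar\'e inequality and Moser's mean value inequality, with uniform constants \cite{SC}. By Lemma \ref{cover} this gives (A2). If $f$ is harmonic, then $\Delta|df|^2\geq-2\ep|df|^2$, and (A4) follows from the mean value inequality.

\subsection{A coclosed Maurer--Cartan form}
We choose a harmonic gauge for the flat connection $\pa$. Flat connections with parallel torsion were first used for almost flat metrics by Ruh \cite{R}. Let $\theta_N$ be the left Maurer--Cartan form of $N$, and let $\ngo^1=\ngo$, $\ngo^{k+1}=[\ngo,\ngo^k]$.

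\begin{lemma}\label{frame}
There are a smooth map $u:N\to N$ commuting with $\Gamma$ and an inner product $\gb$ on $\ngo$, with $m=|\mu|_{\gb}\leq C\sqrt\ep$, such that the components $\theta^i$ of $\theta=u^*\theta_N$ in a $\gb$-orthonormal basis satisfy
$$
d^*\theta^i=0,\qquad|\theta^i|\leq C,\qquad\|\nabla\theta^i\|_2+\|\la\theta^i,\theta^j\ra-\delta_{ij}\|_2\leq C\sqrt\ep.
$$
\end{lemma}

\begin{proof}
Start with $u=\mathrm{id}$, and suppose that $d^*\theta$ takes values in $\ngo^k$. Replacing $u$ by $u\exp f$, with $f:N\to\ngo^k$ $\Gamma$-invariant, changes $\theta$ by $df$ modulo $\ngo^{k+1}$. As $d^*\theta$ has mean zero, we can solve $d^*df=-d^*\theta$. The new $d^*\theta$ takes values in $\ngo^{k+1}$, so after finitely many steps $d^*\theta=0$.

The map $u$ is equivariantly homotopic to the identity, so its Jacobian has nonzero mean. Hence $u^*$ is injective on $\ngo^*$. Let $\gb$ be dual to the inner product $\fint\la u^*\alpha,u^*\alpha'\ra$. Choose an orthonormal basis of $\ngo^*$ adapted to the annihilators $V_k$ of $\ngo^{k+1}$, and recall that $dV_k\subset\Lambda^2V_{k-1}$.

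We prove by induction on $k$ that the stated bounds hold for the $\theta^i$ coming from $V_k$, and that their structure constants are at most $C\sqrt\ep$. For such an index write $d\theta^i=\sum_{j<l}c_{jl}\theta^j\wedge\theta^l$, where $\theta^j,\theta^l$ come from $V_{k-1}$. By induction these forms are nearly orthonormal on half of $M$, and $|d^*d\theta^i|\leq C|c|\sum|\nabla\theta^j|$. Therefore
$$
|c|^2\leq C\|d\theta^i\|_2^2=C\fint\la\theta^i,d^*d\theta^i\ra\leq C\sqrt\ep\,|c|,
$$
so $|c|\leq C\sqrt\ep$. For $f=\sum|\theta^i|^2$, summed over $V_k$, Bochner's formula now gives
$$
\textstyle\frac12\Delta f\geq\sum|\nabla\theta^i|^2-\ep f-C\sqrt{\ep f}\sum|\nabla\theta^i|\geq\frac12\sum|\nabla\theta^i|^2-C\ep f.
$$
Taking means bounds $\|\nabla\theta^i\|_2$, and the mean value inequality bounds $f$. Finally (A2) bounds $\la\theta^i,\theta^j\ra-\delta_{ij}$, whose mean is zero.
\end{proof}

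\subsection{Estimates at all scales}
Fix $x\in N$ and let $v=\log(u(x)^{-1}u(\cdot)):N\to\ngo=\RR^n$. Then
$$
\theta=E(v)\,dv,\qquad E(v)=\sum_{k\geq0}\frac{(-\ad v)^k}{(k+1)!}.
$$
For a map $w$ into $\RR^n$ let $G(w)$ be the matrix $(\la dw^i,dw^j\ra)$, and write $B_r=B_r(x)\subset(N,g)$. For any fixed $R$ and all small $\ep$, Lemmas \ref{frame} and \ref{cover} give on $B_R$
\begin{equation}\label{start}
|dv|\leq C,\qquad|\Delta v|\leq C\sqrt\ep,\qquad\fint_{B_R}|G(v)-I|\leq C(R)\sqrt\ep.
\end{equation}

The next lemma is a form of the transformation theorem of Cheeger and Naber \cite{CN}. Similar versions, also used to construct diffeomorphisms, are in \cite{CJN,HP}. We include a proof based on three known facts about $n$-manifolds whose lower Ricci bounds tend to zero.
\begin{itemize}
\item If for every $R$ there are harmonic maps $B_R\to\RR^n$ with $\fint_{B_R}|G-I|\to0$, then the manifolds converge to $\RR^n$ in the pointed Gromov--Hausdorff sense (\cite{CC}, see also \cite{CN}).
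\item A ball is Gromov--Hausdorff close to the Euclidean ball if and only if its volume is almost Euclidean \cite{Co,CC}.
\item Functions with bounded Laplacian and bounded $W^{1,2}$ norm subconverge strongly in $W^{1,2}$ on smaller balls, and their Laplacians converge weakly \cite{AH}.
\end{itemize}

\begin{lemma}\label{transf}
Let $\eta>0$ be small and let $\ep\leq\ep(n,\eta)$. For each $r\leq6$ there is a matrix $\Lambda$, with $|\Lambda|,|\Lambda^{-1}|\leq Cr^{-1/4}$, such that $w=\Lambda v$ satisfies
$$
\fint_{B_r}\big(|G(w)-I|+r^2|\nabla^2w|^2\big)\leq C\eta.
$$
\end{lemma}

\begin{proof}
Replacing $v$ on $B_R$ by the harmonic map with the same boundary values changes $dv$ by $o(1)$ in mean square as $\ep\to0$. So (\ref{start}) and the first fact show that $(N,g,x)$ tends to $\RR^n$. By the second fact and Bishop--Gromov, every ball $B_r$ with $r\leq12$, rescaled to radius one, is uniformly close to the Euclidean ball.

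We claim that there is $\kappa=\kappa(n)\in(0,\frac1{16})$ with the following property. If, on such a rescaled ball, $\fint_{B_1}|G(w)-I|\leq\eta$, and if $|\Delta w|$ and $\ep$ are small enough in terms of $\eta$, then
$$
\fint_{B_\kappa}|G(\Lambda'w)-I|\leq\eta\qquad\mbox{for some $\Lambda'$ with }|\Lambda'-I|\leq C\eta.
$$
By the third fact it is enough to prove this, with $\eta/2$ in the conclusion, for a harmonic map on the Euclidean ball $B_{1/2}$ with $\fint_{B_{1/2}}|G-I|\leq C\eta$. In that case $\Delta G_{ij}=2\la\nabla^2w^i,\nabla^2w^j\ra$. Testing the trace of this identity with a cutoff gives $\int_{B_{1/4}}|\nabla^2w|^2\leq C\eta$. As $\nabla^2w$ is harmonic, $|\Delta G|\leq C|\nabla^2w|^2\leq C\eta$ on $B_{1/8}$. Hence $|G-I|+|\nabla G|\leq C\eta$ on $B_{1/16}$. With $\Lambda'=G(0)^{-1/2}$ we get $|G(\Lambda'w)-I|\leq C\kappa\eta$ on $B_\kappa$, which proves the claim.

We iterate the claim at the radii $r_k=12\kappa^k$, starting from (\ref{start}). For small $\eta$ the resulting matrices $\Lambda_k$ and their inverses have operator norm at most $(1+C\eta)^k\leq\kappa^{-k/4}$. So $r_k|\Delta(\Lambda_kv)|\leq C\sqrt\ep$, and the iteration never stops.

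Given $r$, take $\Lambda=\Lambda_k$ with $r_{k+1}<2r\leq r_k$. Then $\fint_{B_{2r}}|G(w)-I|\leq C\eta$. By \cite{CC} there is a cutoff $\phi$ supported in $B_{2r}$, equal to $1$ on $B_r$, with $r|d\phi|+r^2|\Delta\phi|\leq C$. Testing Bochner's formula with $\phi$ gives
$$
r^2\fint_{B_r}|\nabla^2w|^2\leq C\fint_{B_{2r}}\big(|G(w)-I|+r^2|\Delta w|^2+r|\Delta w||dw|+\ep|dw|^2\big)\leq C\eta.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{adm} for $\gamma=0$]
If $a\cdot dv(x)=0$ for a unit vector $a$, then $\fint_{B_r}|a\cdot dv|^2=O(r^2)$ as $r\to0$. But Lemma \ref{transf} bounds this mean below by $C^{-1}|\Lambda|^{-2}\geq C^{-1}r^{1/2}$. Since $x$ is arbitrary, $u$ is a local diffeomorphism. It is at bounded distance from the identity, hence proper, hence a diffeomorphism. We replace $g$ by $(u^{-1})^*g$. Then $\theta=\theta_N$ and (A5) holds.

By Lemma \ref{transf} and Chebyshev's inequality, $|G(w)-I|\leq\sqrt\eta$ and $|\nabla^2w|\leq\eta^{1/4}/r$ outside a subset of $B_r$ of relative measure $C\sqrt\eta$. The left invariant coframe $\Lambda\theta$ equals $(\Lambda E(v)\Lambda^{-1})dw$. On $B_r$ the matrix in parentheses is $I+O(mr^{1/2})$, and its differential is $O(mr^{-1/2})$. Let $g_\Lambda$ be the inner product making $\Lambda\theta$ orthonormal, and assume $\ep\leq\eta^2$. Outside the exceptional set we obtain
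\begin{equation}\label{good}
d(g,g_\Lambda)\leq\sigma,\qquad|T|\leq\sigma/r,\qquad\mbox{where }\sigma=C\eta^{1/4}.
\end{equation}
These conditions are $\Gamma$-invariant. By Lemma \ref{cover}, on each ball of $M$ of radius $r\leq2$ they hold, for some $\Lambda$, outside a subset of relative measure $C\sqrt\eta$.

We now work on $M$, which is a doubling length space with a weak $L^1$ Poincar\'e inequality by Lemma \ref{cover}. To prove (A1) we use the John--Str\"omberg argument \cite{St}. Let $\|\rho\|_*<\infty$ be the BMO norm of $\rho=d(g,\gb)$. The John--Nirenberg inequality \cite{Bu} says that on any ball the mean of $\exp(|\rho-\rho_B|/C\|\rho\|_*)$ is at most $C$, where $\rho_B$ is the mean of $\rho$ on the ball. In particular the $L^2$ oscillation is at most $C\|\rho\|_*$. So (\ref{good}) and the Cauchy--Schwarz inequality give
$$
\|\rho\|_*\leq2\sigma+C\eta^{1/4}\|\rho\|_*,\qquad\mbox{whence}\qquad\|\rho\|_*\leq4\sigma.
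$$
By Lemma \ref{frame}, $\rho\leq\sigma$ on half of $M$, so $\fint\rho\leq C\sigma$. Hence $\fint e^{\rho/C\sigma}\leq C$, which is (A1) with $\delta=C\sigma$.

To prove (A3) we use Hedberg's argument \cite{He}. Let $f=|T|$, and let $\mathcal{M}$ be the Hardy--Littlewood maximal function of $|df|$ on $M$. For $y\in M$ and $r\leq2$, let $f_r$ be the mean of $f$ on the ball of radius $r$ about $y$. The Poincar\'e inequality, summed over dyadic radii, gives $f(y)\leq f_r+Cr\mathcal{M}(y)$. Since $f\leq\sigma/r$ on half of the ball, it also gives $f_r\leq\sigma/r+Cr\mathcal{M}(y)$.

If $\mathcal{M}(y)\geq\sigma$, we take $r^2=\sigma/\mathcal{M}(y)$ and get $f(y)^2\leq C\sigma\mathcal{M}(y)$. Otherwise $r=2$ gives both $f(y)\leq C\sigma$ and $f(y)\leq\fint f+C\mathcal{M}(y)$. In either case
$$
f^2\leq C\sigma\Big(\mathcal{M}+\fint f\Big).
$$
By the maximal inequality and the bound $|df|\leq|\pa T|+C|T|^2$,
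$$
\|T\|_{2p}^2\leq C\sigma\big(\|\pa T\|_p+\|T\|_{2p}^2+\|T\|_2\big),\qquad p=2,3.
$$
This is (A3) with $\delta=C\sigma$. It remains to choose first $\eta$ and then $\ep$ small.
\end{proof}

\section{Examples}\label{examples}

The three examples below prove Theorem \ref{sharp}. Two of them are metrics on $B\times\RR^2$ of the form
\begin{equation}\label{ansatz}
g=g_B+e^{\ell}dz_1^2+e^{-\ell}(dz_2+f\,dz_1)^2,\qquad f,\ell\in C^\infty(B).
\end{equation}
The matrix $G$ of the fiber metric has determinant one. So the Ricci tensor has no mixed part, its horizontal part is $\Ric_B-\frac14\tr(G^{-1}dG\otimes G^{-1}dG)$, and its vertical part is the traceless operator $V=-\frac12\dive(G^{-1}dG)$ (see for instance \cite{Lo2}). Explicitly, the horizontal part $R$ and the norm of $V$ are
\begin{equation}\label{kk}
\begin{split}
R&=\Ric_B-\tfrac12(d\ell^2+e^{-2\ell}df^2),\\
|V|^2&=\tfrac12(\Delta\ell+e^{-2\ell}|df|^2)^2+\tfrac12e^{-2\ell}(\Delta f-2\la d\ell,df\ra)^2.
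\end{split}
\end{equation}

\begin{example}[No structure]
Let $N=H_3$, with left invariant coframe $dx$, $dz_1$, $dz_2+x\,dz_1$, and let $\Gamma$ be the integer lattice. All left invariant metrics are nilsolitons and have $F=3$. Fix $a>2\pi$, put $r=ax$, and take in (\ref{ansatz})
$$
g_B=dr^2,\qquad\ell'=\sin\varphi,\qquad f'=e^\ell\cos\varphi,\qquad\varphi(r)=t\sin(2\pi r/a).
$$
Then $\ell$ is periodic. We fix its additive constant so that $f-x$ is periodic too, which makes $g$ $\Gamma$-invariant. By (\ref{kk}), $\scal_g=-\frac12$ and $|\Ric_g|^2=\frac14+\frac12(\varphi'+\cos\varphi)^2$. Hence
$$
F(g)=3+2\fint(\varphi'^2-\sin^2\varphi)=3-\Big(1-\frac{4\pi^2}{a^2}\Big)t^2+O(t^4)<3
$$
for small $t\ne0$. With $f(0)=0$, these metrics converge smoothly to a left invariant one as $t\to0$.
\end{example}

\begin{example}[A complex structure]
Let $N=H_3\times\RR$, with left invariant coframe $dx$, $dy$, $\theta^1=dz_1+x\,dy$, $\theta^2=dz_2$. Consider the complex structure with $(1,0)$-forms $dx+i\,dy$ and $\theta^1+i\theta^2$. The metric making this coframe orthonormal has
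$$
\Ricg=\tfrac14\diag(-2,-2,1,1)=-\tfrac54I+\tfrac34\diag(1,1,2,2).
$$
So it is the left invariant minimizer, and $F=\frac52$.

Let $\psi'(r)=\sin(2\pi r/a)$ and $c=\int_0^ae^{2\psi}dr$, and define $r(x)$ by $dr=ce^{-2\psi}dx$. The metric
$$
g=c^2e^{-4\psi}(dx^2+dy^2)+te^{2\psi}\big((\theta^1)^2+(\theta^2)^2\big)
$$
is Hermitian and invariant under the integer lattice. As $t\to0$, its Ricci operator tends to that of $dr^2+e^{-4\psi}dy^2+e^{2\psi}(dz_1^2+dz_2^2)$, which is $\diag(-6\psi'^2,2\psi'',-\psi'',-\psi'')$. The volume density is constant in $r$, so
$$
\lim_{t\to0}F(g)=\frac{\fint(18\psi'^4+4\psi''^2)}{36\left(\fint\psi'^2\right)^2}=\frac34+\frac{8\pi^2}{9a^2}.
$$
This is less than $\frac52$ for large $a$.
\end{example}

\begin{example}[A symplectic structure]
Let $N=H_3\times\RR^3$, with left invariant coframe $dx$, $dy$, $dp$, $dq$, $dz_1$, $dz_2+(x+p)dz_1$, and let
$$
\omega=dx\wedge dy+dp\wedge dq+dz_1\wedge dz_2.
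$$
For $0\leq\sigma<1$ define $u(x)$ by $1/u=1+\sigma\cos2\pi x$. Its mean is $\bar u=(1-\sigma^2)^{-1/2}$. Let $\beta(x)$ and $\psi(x)$ be the $1$-periodic solutions of mean zero of
$$
(u^2\beta')'=1-u/\bar u,\qquad(u\psi')'=1-1/u.
$$
For $t>0$ let $g_B$ be the metric on $\RR^4$ with orthonormal coframe
$$
e^1=u^{-1/2}dx,\quad e^2=u^{1/2}(dy+t\beta\,dq),\quad e^3=dp-t\beta\,dx,\quad e^4=dq.
$$
In (\ref{ansatz}) take $f=p+\int_0^xdx/u$ and $\ell=-\frac12\log t+t\psi$.

Since $e^1\wedge e^2+e^3\wedge e^4=dx\wedge dy+dp\wedge dq$, the metric $g$ is compatible with $\omega$. It is invariant under the lattices $\ZZ^4\ltimes k^{-1}\ZZ^2$, and for $k$ large in terms of $t$ the quotient has diameter at most $C$. Moreover $d(g_x,g_e)=O(\sigma)$, and the left invariant metric $g_e$ has scalar curvature $O(t)$. So $g\in\cca_\ep$ when $\sigma$ and $t$ are small.

For $\sigma=0$ the metric is left invariant. Up to scaling and a unitary change of basis, it is the product of $\RR^2$ and the Kodaira--Thurston example in \cite{L}. In an orthonormal basis with $[X_1,X_2]=X_3$ it has
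$$
\Ricg=-\tfrac14\diag(1,2,-2,-1,0,0)=-\tfrac54I+\tfrac14\diag(4,3,7,6,5,5).
$$
Thus it is the left invariant minimizer, and $F=\frac52$.

Now fix $\sigma>0$ and let $t\to0$. The metric $g_B$ is the product of a line, dual to $e^3$, and a $3$-manifold. Up to $O(t^2)$, the only nonzero entries of $\Ric_B$ are $-u''/2$ in positions $11$ and $22$, and $-t(u^2\beta')'/(2\sqrt u)$ in positions $24$ and $42$. As $df=u^{-1/2}e^1+e^3+O(t)$, (\ref{kk}) gives, up to $O(t^2)$,
$$
R_{11}-R_{22}=-\frac t{2u},\qquad R_{33}-R_{44}=-\frac t2,\qquad R_{13}-R_{24}=-\frac{t\sqrt u}{2\bar u},\qquad\fint\scal_g=-t.
$$
The entries $R_{12},R_{34},R_{14},R_{23}$ vanish. Also $\Delta\ell+e^{-2\ell}|df|^2=2t+O(t^2)$ and $\Delta f=O(t)$, so $|V|^2=2t^2+O(t^3)$.

Here $\Ricg$ is the $J$-anti-invariant part of $\Ric$, so
$$
|\Ricg_g|^2=\tfrac12(R_{11}-R_{22})^2+\tfrac12(R_{33}-R_{44})^2+(R_{13}-R_{24})^2+|V|^2.
$$
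The volume form is the symplectic one, and $\fint u^{-2}=1+\sigma^2/2$. Therefore
$$
\lim_{t\to0}F(g)=2+\frac14\Big(1+\frac{\sigma^2}4+\sqrt{1-\sigma^2}\Big)\leq\frac52-\frac{\sigma^2}{16}.
$$
\end{example}

\section{Appendix}\label{app}

We collect here the facts on left invariant metrics and on mean values used above. For $A\in\mathfrak{gl}(\ngo)$ let $A.\mu=A\mu(\cdot,\cdot)-\mu(A\cdot,\cdot)-\mu(\cdot,A\cdot)$, which vanishes exactly when $A\in\Der(\ngo)$. For a left invariant metric on a nilpotent Lie group and any symmetric $A$ one has (see \cite{L})
\begin{equation}\label{hom}
\la\Ric,A\ra=\tfrac14\la A.\mu,\mu\ra,\qquad\scal=-\tfrac14|\mu|^2.
\end{equation}
In particular $|\Ric|\leq C(n)|\scal|$.

Let $g$ be $\Gamma$-periodic. As $\Gamma$ is unimodular, a Haar measure $dk$ on $\Gamma$ determines a smooth measure $\nu$ on $M$ with
$$
\int_Nf\,dv_g=\int_M\int_\Gamma f(ky)\,dk\,d\nu(\Gamma y).
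$$
For $\Gamma$-invariant functions, $\fint f$ is the mean with respect to $\nu$, and $\Cov(f,f')=\fint ff'-\fint f\fint f'$. If $g$ is left invariant, $\nu$ is invariant under right translations. It follows, for any $g$, that the divergence of a $\Gamma$-invariant field has mean zero. The Laplacian induces a self-adjoint elliptic operator on $M$, so each $\Gamma$-invariant function of mean zero is the Laplacian of a $\Gamma$-invariant function.

Since $N$ has polynomial growth, there are compactly supported functions $\chi_k\geq0$ with $\int\chi_k\,dv_g=1$ and $\int|d\chi_k|\,dv_g\to0$. Writing $f-\fint f$ as a Laplacian, we see that $\fint f=\lim\int\chi_kf\,dv_g$. In particular the mean does not depend on $\Gamma$.

The following is the standard covering lemma (cf.\ \cite{KW}).

\begin{lemma}\label{cover}
Let $B_r\subset N$ be a ball, let $\bar B_r\subset M$ be its image, and put $K=\operatorname{vol}B_{3r}/\operatorname{vol}B_r$. For $\Gamma$-invariant $f\geq0$,
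$$
K^{-1}\fint_{B_r}f\leq\fint_{\bar B_r}f\,d\nu\leq K\fint_{B_{3r}}f.
$$
In particular, doubling, weak Poincar\'e and Sobolev inequalities pass from $N$ to $M$.
\end{lemma}

\begin{proof}
Let $x$ be the center, and let $a$ be the Haar measure of the set $U$ of elements of $\Gamma$ moving $x$ by less than $2r$. For $y\in B_r$ we have $\{k:ky\in B_r\}\subset U\subset\{k:ky\in B_{3r}\}$. Hence
$$
\int_{B_r}f\,dv_g\leq a\int_{\bar B_r}f\,d\nu\leq\int_{B_{3r}}f\,dv_g.
$$
Divide by the same inequalities for $f=1$. Doubling on $M$ follows by taking for $f$ the characteristic function of $\bar B_{r/2}$.
\end{proof}

\begin{lemma}\label{folner}
Let $X$ be a complete vector field on $N$ such that $\mathcal{L}_Xg$ is $\Gamma$-invariant. If $f$ and $Xf$ are $\Gamma$-invariant, then $\fint Xf+\Cov(f,\dive X)=0$.
\end{lemma}

\begin{proof}
We may assume $\fint f=0$. We must show that $f_1=Xf+f\dive X$ has mean zero. The flow $\varphi_t$ of $X$ is uniformly bi-Lipschitz for $t\in[0,1]$. So for any $\Gamma$-invariant $\psi$,
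$$
\int\chi_k\,\varphi_t^*(\Delta\psi\,dv_g)=-\int\la d(\chi_k\circ\varphi_{-t}),d\psi\ra\,dv_g\longrightarrow0
$$
uniformly in $t$. We apply this to $f$ and to $f_1-\fint f_1$ in the identity
$$
\int\chi_k\big(\varphi_1^*(f\,dv_g)-f\,dv_g\big)=\int_0^1\!\!\int\chi_k\,\varphi_t^*(f_1\,dv_g)\,dt.
$$
It follows that $\big(\fint f_1\big)\int_0^1\int\chi_k\,\varphi_t^*dv_g\,dt\to0$. The second factor is bounded away from zero, so $\fint f_1=0$.
\end{proof}

\end{document}
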